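\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\key}{key}

\begin{document}

\title[Harmonic functions of a random walk in a cone]
{Harmonic functions of a random walk in a cone: every simplex occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which convex sets arise as the set of normalised positive harmonic functions of a
centered random walk killed outside a convex cone. For a half-space the only possibility is a single
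point. For every other proper convex cone, the harmonic functions of an arbitrary transient Markov
chain can be reproduced by a symmetric walk with any prescribed number of finite moments. In
particular, every metrizable Choquet simplex occurs, and the minimal Martin boundary can be any
Polish space.
\end{abstract}

\maketitle

\section{Introduction, main results and discussion}

Let $X,X(1),X(2),\ldots$ be independent random vectors in $\Z^d$, $d\ge2$, with a common law $\mu$,
and put
$$
S(n)=X(1)+\cdots+X(n).
$$
Let $K\ne\R^d$ be an open convex cone with vertex at the origin and let $E=K\cap\Z^d$. The killing
time and the Green function of the walk started at $x\in E$ are
$$
\tau_x=\inf\{n\ge1:x+S(n)\notin K\},\qquad
G_\mu(x,y)=\sum_{n\ge0}\pr(x+S(n)=y,\tau_x>n).
$$
We call $h:E\to[0,\infty)$ \emph{harmonic} if
$$
h(x)=\e[h(x+X);\tau_x>1],\quad x\in E.
$$
Functions on $E$ are extended by zero to $\Z^d$. Fix $o\in E$, and let $\cH(\mu)$ be the convex set
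of harmonic functions with $h(o)=1$, endowed with pointwise convergence. If the killed walk is
irreducible, the extreme points of $\cH(\mu)$ are the minimal harmonic functions. They form the
minimal Martin boundary.

If $\mu$ has a non-degenerate covariance matrix $M$, then the exponent $p=p(K,\mu)$ of the cone is
the positive solution of
$$
p(p+d-2)=\lambda_1,
$$
where $\lambda_1$ is the first Dirichlet eigenvalue of the spherical domain
$M^{-1/2}K\cap\mathbb S^{d-1}$.

Duraj and Wachtel~\cite{DuW18} found the asymptotics of $G_\mu$ for centered walks in convex $C^2$
cones, assuming a moment of order $p+d-1+(2-p)^+$. They deduced that
\begin{equation}
\label{ratio}
\frac{G_\mu(x,y)}{G_\mu(o,y)}\to V(x)\quad\text{as }|y|\to\infty,
\qquad\text{and}\qquad \cH(\mu)=\{V\},
\end{equation}
where $V$ is the normalised harmonic function of Denisov and Wachtel~\cite{DW15}. In the whole
lattice and on a half-line, zero drift alone forces uniqueness. One is thus led to ask what
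$\cH(\mu)$ can be for a general centered walk in a cone. We show that, unless $K$ is a half-space,
spatial homogeneity and zero drift put no restriction on this set.

The data in our main result are the following.
\begin{itemize}
\item {\it Initial walk:} a centered, finitely supported law $\mu_*$ on $\Z^d$ with a
non-degenerate covariance matrix.
\item {\it Target chain:} a substochastic matrix $\Pi$ on a countably infinite set, with finite
Green function, such that every state can be reached from a distinguished state, the root. We write
$\cH(\Pi)$ for the set of solutions $h\ge0$ of $\Pi h=h$ which equal one at the root.
\end{itemize}

\begin{theorem}
\label{thm:main}
Assume that $p=p(K,\mu_*)>3$, and let $0<q<p-1$ and $\varepsilon>0$. For every target chain $\Pi$
there is a symmetric measure $\nu$ on $\Z^d$ with $\sum_z(1+|z|)^q\nu(z)<\varepsilon$ such that the
killed walk with step law
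$$
\mu=\frac{\mu_*+\nu}{1+\nu(\Z^d)}
$$
is irreducible and has the following properties.
\begin{itemize}
\item[(a)] The set $\cH(\mu)$ is affinely homeomorphic to $\cH(\Pi)$.
\item[(b)] For every minimal $h\in\cH(\mu)$ there is a sequence of radii $r\to\infty$ along which
$$
\sup_{y\in E,\ r\le|y|\le r^2}\left|\frac{G_\mu(x,y)}{G_\mu(o,y)}-h(x)\right|\to0,\quad x\in E.
$$
\end{itemize}
\end{theorem}

An irreducible killed walk is itself a target chain. Hence part (a) gives the complete list of the
possible sets $\cH(\mu)$. The list includes non-compact sets and the empty set.

Since one can take $q>2$, the walks in Theorem~\ref{thm:main} may be chosen to converge to Brownian
motion under the usual scaling. Brownian motion has only one harmonic function in $K$ which is
positive and vanishes on the boundary, so the scaling limit does not determine the Martin boundary.
Part (b) shows how \eqref{ratio} fails. In the theorem of Ney and Spitzer~\cite{NS66} a boundary
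point is selected by the direction of $y$. Here every minimal boundary point can be selected by the
norm of $y$ alone.

\begin{example}
Let $\mu_*$ be the law of the simple random walk. Then $p>3$ for planar wedges of opening less than
$\pi/3$. In dimensions $d\ge4$ it also holds for the orthant, where $p=d$, and for the Weyl chamber
$\{x_1<\cdots<x_d\}$, where $p=d(d-1)/2$. Let $\Pi$ move outwards on a rooted tree. If the tree
consists of $N$ rays, we obtain an arbitrarily small symmetric perturbation of the simple random
walk with exactly $N$ minimal harmonic functions. The binary tree gives a Cantor set of such
functions. \hfill$\diamond$
\end{example}

A half-space has $p=1$ for every covariance matrix, and there uniqueness needs no moments. For
closed half-spaces this follows from the results of Ignatiouk-Robert~\cite{IR}. We include a short
proof in our setting.

\begin{theorem}
\label{thm:half}
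Let $K$ be a half-space. If $\{S(n)\}$ is irreducible on $\Z^d$ and $\mu$ is centered or symmetric,
then $\cH(\mu)$ consists of one function.
\end{theorem}

For any other cone, $p$ can be made arbitrarily large by the choice of $\mu_*$. This leads to the
following dichotomy.

\begin{corollary}
\label{cor:all}
Assume that $K$ is not a half-space, and let $0<q<\infty$. Every set $\cH(\Pi)$, and in particular
every metrizable Choquet simplex, is affinely homeomorphic to $\cH(\mu)$ for a symmetric walk which
is irreducible in $K$ and satisfies $\e|X|^q<\infty$. Every Polish space is homeomorphic to the
minimal Martin boundary of such a walk.
\end{corollary}

Thus, already in the quarter plane, a symmetric walk can have countably many minimal harmonic
functions. It can also have the Poulsen simplex as $\cH(\mu)$, so that the minimal functions are
dense among all normalised harmonic functions.

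Doney~\cite{Do98} proved uniqueness for all oscillating walks on a half-line. By
Theorem~\ref{thm:half} and Corollary~\ref{cor:all}, half-spaces are the only proper convex cones to
which the symmetric or centered case of his result extends.

For bounded steps, uniqueness was obtained by Raschel~\cite{Ra14} for small steps in the quadrant,
by Bouaziz, Mustapha and Sifi~\cite{BMS15} in orthants, and by Mustapha and Sifi~\cite{MS19} in
Lipschitz domains. Duraj, Raschel, Tarrago and Wachtel~\cite{DRTW} proved \eqref{ratio} in all
convex cones, under a moment condition which depends on the cone. We use the following special case
of their Theorem 4 (numbered as in the arXiv version).
\begin{itemize}
\item[(U)] If $\mu$ is centered, finitely supported and strongly aperiodic on $\Z^d$, the killed
walk is irreducible, and $\pr(X\in-K)>0$, then \eqref{ratio} holds.
\end{itemize}

Ignatiouk-Robert~\cite{IR} proved uniqueness for centered walks with $\e\tau_x=\infty$, which
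corresponds to $p\le2$. We do not treat the range $2<p\le3$, nor walks with a finite moment of order
$p-1$.

Rare jumps of lacunary sizes go back at least to Williamson~\cite{Wi68}. In \cite{DuW18} they are
used to destroy the asymptotics of the Green function at isolated points. We also rely on two
familiar devices. One is the use of supermartingales built from Brownian harmonic functions, see
\cite{Va99,DW24}. The other is the description of a simplex by backward transition probabilities,
that is, as an inverse limit, see \cite{LL71}.

Let us finally outline the proof. We add jumps in stages $t=1,2,\ldots$, one stage for each state
of the target chain. After each stage the walk has bounded steps, so by (U) it forgets its past
beyond some radius $r_t$. The jumps of stage $t$ are very long and almost tangent to $\partial K$,
but they point slightly outwards. Each of them carries a \emph{key} $s<t$, and it is fatal unless it
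is made from outside the ball of radius $r_s$.

We tune the probabilities of these jumps so that two things hold under \emph{every} Doob transform.
First, the walk is unlikely to reach a new scale without a jump. Second, it is unlikely to use an
old key after it has reached a higher scale. These requirements are compatible when $p>3$. The
scales visited by the walk then follow the backward transitions of the target chain up to summable
errors, and a stability lemma turns this into an exact isomorphism.

\section{Monotonicity of harmonic functions and the half-space}

The next lemma is due to Ignatiouk-Robert~\cite{IR} in the case of closed cones. We follow her
version of the Choquet--Deny argument, with a direct inequality in place of her large deviation
estimates. Recall that every harmonic function of a target chain is a mixture of minimal ones, and
that every normalised minimal function is a pointwise limit of Martin kernels, see \cite{Dy69}.

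\begin{lemma}
\label{lem:mono}
Let $\mu$ be centered or symmetric, and let the killed walk be irreducible. Assume that for every
$y\in E$ there is a constant $C_y$ such that all non-negative superharmonic functions $f$ satisfy
\begin{equation}
\label{harnack0}
C_y^{-1}f(x)\le f(x+y)\le C_yf(x),\quad x\in E.
\end{equation}
Then every harmonic function $h$ satisfies
\begin{equation}
\label{mono}
h(x+y)=h(x)+\e h(x+y+S(\tau_x))\ge h(x),\quad x,y\in E.
\end{equation}
\end{lemma}

\begin{proof}
All non-zero linear projections of the walk oscillate, so $\tau_x$ is finite. By linearity we may
assume that $h$ is minimal. Let $P$ be the transition operator of the killed walk, and write
$f^y(x)=f(x+y)$ for $x\in E$. Since $E+y\subset E$, the function $h^y$ is superharmonic. By
\eqref{harnack0}, $P^nh^y$ decreases to a harmonic function between $h/C_y$ and $C_yh$. By
minimality this limit equals $c(y)h$ with $c(y)>0$. In particular, $h^y\ge c(y)h$.

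The function $g=h^y-c(y)h$ is non-negative and superharmonic, and $P^ng\to0$. By \eqref{harnack0},
also $P^ng^{y'}\to0$ for $y'\in E$. Applying $P^n$ to $h^{y+y'}=c(y)h^{y'}+g^{y'}$, we get
$c(y+y')=c(y)c(y')$. As $E-E=\Z^d$, it follows that $c(y)=e^{(a,y)}$ for some $a\in\R^d$. Next,
$$
h^y(x)=\sum_z\mu(z)h(x+y+z)\ge h(x)\sum_{z\in E-y}\mu(z)c(y+z).
$$
Applying $P^n$ once more gives $\sum_{z\in E-y}\mu(z)e^{(a,z)}\le1$. Replace $y$ by $ky$ and let
$k\to\infty$. Then $\e e^{(a,X)}\le1$, which for a centered or symmetric irreducible walk forces
$a=0$. Hence $P^nh^y\to h$. It remains to let $n\to\infty$ in the optional stopping identity
$$
h(x+y)=P^nh^y(x)+\e[h(x+y+S(\tau_x));\tau_x\le n].
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $K=\{\ell>0\}$ with a linear form $\ell$. For $x,x'\in E$ write $x'-x$ as a sum of possible
steps, and arrange them in decreasing order of $\ell$. The resulting path from $x$ to $x'$ stays in
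$K$, and its probability depends on $x'-x$ only. This gives irreducibility and \eqref{harnack0}.

The walk $\ell(S(n))$ oscillates. Therefore the left-continuous renewal function of its strict
descending ladder heights, evaluated at $\ell(x)$, is harmonic, see \cite{BD94}. So $\cH(\mu)$ is
not empty.

Let $h\in\cH(\mu)$, $F(y)=h(o+y)$ and $\xi=S(\tau_o)$, so that $\ell(\xi)\le-\ell(o)$. By
\eqref{mono},
$$
F(y)=1+\e F(y+\xi),\quad y\in E.
$$
If $y\in\Z^d\setminus E$, then $o-y\in E$ and hence $F(y)\le h(2o)\le C_o$. Let $N(y)\ge1$ be the
expected exit time from $E$ of the walk which starts at $y$ and has steps distributed as $\xi$. This
exit time is bounded, and iteration yields
$$
N(y)\le h(o+y)\le N(y)+C_o,\quad y\in E.
$$
The function $N$ does not depend on $h$. In view of \eqref{harnack0}, the ratio of any two elements
of $\cH(\mu)$ is bounded. Since $\cH(\mu)$ contains a minimal function, it is a single point.
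\end{proof}

\section{Estimates close to the boundary}

\subsection{Admissible walks}
From now on the assumptions of Theorem~\ref{thm:main} are in force. We may assume that $q>2$. Fix
$v\in E$ such that the closed ball of radius $d$ around $v$ lies in $K$. Add to $\mu_*$ a small
symmetric measure charging $0$, $\pm v$ and all unit vectors of $\Z^d$, and normalise the sum to a
law $\mu_0$. By the Rayleigh formula, $p$ depends continuously on the covariance matrix. We may
therefore assume that $q<p-1$, where $p$ now denotes $p(K,\mu_0)$.

Since $p>3$, we can fix $\theta<1<\gamma$, both close to one, and numbers $\beta,b$ with
\begin{equation}
\label{exponents}
\max\{q,\,2+\gamma-\theta\}<\beta<b-\gamma,\qquad b<p.
\end{equation}
Note that $2+\gamma<b$. We call $\mu$ \emph{admissible} if
$$
\mu=\frac{\mu_0+\nu}{1+\nu(\Z^d)},\quad\text{where $\nu\ge0$ is symmetric, }\nu(0)=0,\quad
\sum_z|z|^q\nu(z)\le\eta.
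$$
The constant $\eta\in(0,1]$ will be decreased in the proofs of Lemmas~\ref{lem:lyap} and
\ref{lem:occ}, and is fixed afterwards. It can be taken as small as we wish, so it suffices to find
an admissible $\mu$ with the properties (a) and (b). The constants $C,c>0$ below do not depend on the
admissible law or on the harmonic function under consideration.

For $x,y\in E$ consider the following \emph{basic path}. It jumps from $x$ to $x+v$, goes to $y+v$
in $|x-y|_1$ nearest neighbour steps staying within distance $d$ of the segment $[x+v,y+v]$, and
then jumps to $y$. This path lies in $K$. Since $\mu\ge\mu_0/2$, every admissible walk is
irreducible in $K$, and its non-negative superharmonic functions satisfy
\begin{equation}
\label{harnack}
f(y)\le C^{1+|x-y|}f(x),\quad x,y\in E.
\end{equation}
Thus Lemma~\ref{lem:mono} applies to all admissible laws, and (U) applies to those with finite
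support.

The cone $K$ is not a half-space, so $\overline K\cap(-\overline K)$ has dimension at most $d-2$. A
convex set has a unique supporting hyperplane at almost every boundary point. Hence there is a unit
vector $\sigma\in\partial K$ with a unique supporting hyperplane and with
$-\sigma\notin\overline K$. Let $\ell$ be the linear form of norm one with $\ell(\sigma)=0$ and
$K\subset H:=\{\ell>0\}$. The open sets $K-R\sigma$ increase to $H$ as $R\to\infty$. Taking integer
parts coordinatewise, put
$$
z(R)=v+\lfloor R\sigma\rfloor,\qquad C_0=|v|+d.
$$
Then
\begin{equation}
\label{zR}
z(R)-R\sigma\in K,\qquad |z(R)-R\sigma|\le C_0,\qquad \ell(z(R))\le C_0.
\end{equation}

\subsection{Occupation times}
Define
$$
F_\mu(x)=\sum_{y\in E}G_\mu(x,y)(1+|y|)^\gamma.
$$

\begin{lemma}
\label{lem:lyap}
Let $\mu$ be admissible and supported in the ball of radius $L\ge1$. Then, for $x\in E$ and $r>0$,
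$$
\pr\Big(\max_{n<\tau_x}|x+S(n)|>r\Big)\le C\Big(\frac{|x|+L}{r}\Big)^b,
\qquad F_\mu(x)\le C(|x|+L)^{2+\gamma}.
$$
\end{lemma}

\begin{proof}
Let $a\in\{b,2+\gamma\}$, and let $M_0$ be the covariance matrix of $\mu_0$. The spherical section
of $M_0^{-1/2}K$ is a Lipschitz domain, so its first eigenvalue is the limit of those of its
shrinking neighbourhoods. Choose a neighbourhood of its closure with first eigenvalue larger than
$a(a+d-2)$, and let $\psi>0$ be the corresponding eigenfunction. Put
$\Phi(\xi)=|\xi'|^a\psi(\xi'/|\xi'|)$, where $\xi'=M_0^{-1/2}\xi$. On $K$ we have
$$
\Phi\ge c|\xi|^a,\qquad |D^j\Phi|\le C|\xi|^{a-j}\ \ (0\le j\le3),\qquad
\operatorname{tr}(M_0D^2\Phi)\le-c|\xi|^{a-2}.
$$
Let $\xi=x+\Lambda Lv$ with $\Lambda\ge2$. The ball of radius $\Lambda L$ around $\xi$ lies in $K$,
and in particular $|\xi|\ge\Lambda L$. The covariance matrix of $\mu$ differs from $M_0$ by at most
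$C\eta$, and $\e|X|^3\le CL$. By Taylor's formula,
$$
\e\Phi(\xi+X)-\Phi(\xi)\le(-c+C\eta+C/\Lambda)|\xi|^{a-2}\le-c'|\xi|^{a-2},
$$
if $\eta$ is small and $\Lambda$ is large. With $\Lambda$ fixed, $|\xi|$ is comparable to $|x|+L$.
Thus $\Phi(\xi+S(n\wedge\tau_x))$ is a positive supermartingale. The maximal inequality with $a=b$
gives the first bound. Summing the drifts with $a=2+\gamma$ gives the second.
\end{proof}

The second bound improves when $x$ is close to the hyperplane $\partial H$.

\begin{lemma}
\label{lem:occ}
Put $\vartheta=\sqrt\theta$. For every admissible $\mu$,
\begin{equation}
\label{survival}
\pr(\tau_x>n)\le C(1+\ell(x))^{\vartheta}n^{-\vartheta/2},\quad x\in E,\ n\ge1.
\end{equation}
If $\mu$ is supported in the ball of integer radius $L$ and $|x|\le L$, then
$$
F_\mu(x)\le C(1+\ell(x))^\theta L^{2+\gamma-\theta}.
$$
\end{lemma}

\begin{proof}
Let $A$ exceed the radius of the support of $\mu_0$, and put $f(s)=((A+s)^+)^\vartheta$. For $s>0$
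consider $f(s+y)-f(s)-f'(s)y$. It is non-positive for $y\ge-(A+s)$ by concavity, and it is at most
$y^2(A+s)^{\vartheta-2}$ for all other $y$. For $|y|\le A$ it is at most
$-cy^2(A+s)^{\vartheta-2}$. Integrating separately against $\mu_0$ and $\nu$, we get for small
$\eta$
$$
\e f(s+\ell(X))-f(s)\le-c(A+s)^{\vartheta-2},\quad s>0.
$$
Let $T$ be the first $k\ge0$ with $\ell(x+S(k))>\sqrt n$. By optional stopping,
$$
\pr(T<\tau_x)\le f(\ell(x))n^{-\vartheta/2},\qquad
\e[T\wedge\tau_x]\le Cf(\ell(x))n^{1-\vartheta/2}.
$$
Together with the Markov inequality this proves \eqref{survival}.

By Rosenthal's inequality, each moment of $|x+S(n)|/L$ is bounded uniformly in $n\le L^2$.
H\"older's inequality and \eqref{survival} then give, for $a\in\{\gamma,2+\gamma\}$ and
$1\le n\le L^2$,
$$
\e[(L+|x+S(n)|)^a;\tau_x>n]\le CL^a\,\pr(\tau_x>n)^\vartheta
\le CL^a(1+\ell(x))^\theta n^{-\theta/2}.
$$
For the contribution of the times $n<L^2$ to $F_\mu(x)$, sum this bound with $a=\gamma$. The
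remaining times contribute $\e[F_\mu(x+S(L^2));\tau_x>L^2]$. For this term use
Lemma~\ref{lem:lyap} and the same bound with $a=2+\gamma$ and $n=L^2$.
\end{proof}

\subsection{Growth of harmonic functions}
Seen from $z(R)$, all harmonic functions grow almost linearly up to distance $R$.

\begin{lemma}
\label{lem:gain}
Let $h$ be harmonic for an admissible law, and let $R\ge1$. Then
$$
h(z(R)+x)\le C(1+|x|)^\gamma h(z(R)),\quad x\in E,\ |x|\le R.
$$
\end{lemma}

\begin{proof}
Write $z=z(R)$ and $\varphi(n)=h(z+nv)$. By \eqref{mono}, $\varphi$ is non-decreasing and
$h(z+x)\le\varphi(\lfloor|x|\rfloor+1)$. So we have to show that
\begin{equation}
\label{phi}
\varphi(n)\le Cn^\gamma\varphi(0),\quad 1\le n\le R+1.
\end{equation}
For an integer $\Lambda\ge2$, harmonicity and \eqref{mono} give
\begin{equation}
\label{phi.step}
\varphi(n)\ge\varphi(\Lambda n)\,
\pr\big(\tau_{z+nv}>\Lambda^2n^2,\ v+S(\Lambda^2n^2)/n\in\Lambda v+K\big).
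\end{equation}
Take any sequence of admissible laws and of pairs $(n,R)$ with $n\to\infty$. The moments of order
$q>2$ are bounded, and the covariance matrices lie in a compact set of positive definite matrices.
Hence, along a subsequence, $v+S(n^2\,\cdot)/n$ converges to a Brownian motion $B$ which starts at
$v$ and has a covariance matrix from this set.

Since $z+K\subset K$, the lower limit of the probability in \eqref{phi.step} is at least
$\pr(B[0,\Lambda^2]\subset K,\,B(\Lambda^2)\in\Lambda v+K)$, which is positive. Taking $\Lambda=2$,
and using \eqref{harnack} for bounded $n$, we conclude that
\begin{equation}
\label{doubling}
\varphi(2n)\le C\varphi(n),\quad n\ge1.
\end{equation}

Assume in addition that $n/R\to0$. By \eqref{zR}, $(K-z)/n$ contains $K-(R/n)\sigma$. It therefore
eventually contains any given compact subset of $H$. The lower limit is now at least
$$
\pr\big(B[0,\Lambda^2]\subset H,\ |B(\Lambda^2)-2\Lambda v|<\Lambda\big).
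$$
Given $B(\Lambda^2)=y\in H$, the path stays in $H$ with probability
$1-\exp\{-2\ell(v)\ell(y)/(s^2\Lambda^2)\}$, where $s^2$ is the variance of $\ell(B(1))$. The
displayed probability is thus at least $c/\Lambda$, with $c$ independent of $\Lambda$. Fix $\Lambda$
such that $c/\Lambda>\Lambda^{-\gamma}$. As the sequence was arbitrary, there are constants $n_0$
and $c_0>0$ such that
$$
\varphi(\Lambda n)\le\Lambda^\gamma\varphi(n),\quad n_0\le n\le c_0R.
$$
Now \eqref{phi} follows from \eqref{harnack} for $n\le n_0$, by iterating the last inequality for
$n\le c_0R$, and by a bounded number of applications of \eqref{doubling} for the remaining $n$.
\end{proof}

\section{Construction of the random walk}

\subsection{Reduction to flows}
A \emph{backward kernel} is an array $\alpha(t,s)\ge0$, indexed by integers $0\le s<t$, with
$\sum_s\alpha(t,s)=1$ for all $t\ge1$. Let $\cF(\alpha)$ be the set of \emph{flows}, that is, of
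sequences $\pi\ge0$ such that
$$
\pi(0)=1,\qquad \pi(s)=\sum_{t>s}\pi(t)\alpha(t,s),\quad s\ge0.
$$
This set also carries the topology of pointwise convergence.

\begin{lemma}
\label{lem:flows}
Up to affine homeomorphism, the sets $\cH(\Pi)$ are exactly the sets $\cF(\alpha)$.
\end{lemma}

\begin{proof}
Number the states of $\Pi$ as $0,1,2,\ldots$, beginning with the root, in such a way that every
$t\ge1$ has $\Pi(s,t)>0$ for some $s<t$. Let $Y$ be the chain and $T_s$ its first entrance time into
$\{s+1,s+2,\ldots\}$. Put $A(s,t)=\pr_s(T_s<\infty,Y(T_s)=t)$.

If $\Pi h=h$, then $Ah=h$ by optional stopping, because the chain spends only finite time in
$\{0,\ldots,s\}$. Conversely, let $Ah=h$. Induction on $s$ gives
$h(x)=\e_x[h(Y(T_s));T_s<\infty]$ for all $x\le s$. Conditioning on the first step from $s$ then
gives $h(s)=\Pi h(s)$.

Define $g(0)=1$ and $g(t)=\sum_{s<t}g(s)A(s,t)>0$. Then $\alpha(t,s)=g(s)A(s,t)/g(t)$ is a backward
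kernel, and $h\mapsto gh$ maps $\cH(\Pi)$ onto $\cF(\alpha)$. A given $\alpha$ arises in this way
from
\begin{equation}
\label{Pi.alpha}
\Pi(s,t)=2^{s-t}\alpha(t,s),\quad s<t,
\end{equation}
with $g(t)=2^{-t}$.
\end{proof}

We now fix a kernel $\alpha$ which corresponds to the given target chain. For a real sequence $f$
and $n\ge0$ define the flux through level $n$ and a seminorm by
$$
J_n(f)=\sum_{t>n}f(t)\alpha(t,[0,n]),\qquad \|f\|_n=J_n(|f|),
$$
where $\alpha(t,[0,n])=\sum_{s\le n}\alpha(t,s)$. Put also $J_{-1}(f)=f(0)$ and
$\|f\|_{-1}=|f(0)|$. We consider only sequences with finite seminorms. For them,
$$
J_{n-1}(f)-J_n(f)=f(n)-\sum_{t>n}f(t)\alpha(t,n).
$$
Hence flows are exactly the non-negative sequences all of whose fluxes equal one. Applying the same
identity to $f$ and to $|f|$, we see that
\begin{equation}
\label{seminorm}
|f(n)|\le\|f\|_{n-1}\le\|f\|_n\quad\text{for all $n\ge0$, if all fluxes of $f$ are equal.}
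\end{equation}
In particular, two finitely supported sequences with the same fluxes coincide.

Let $U_u(s)$ be the probability that the decreasing Markov chain with kernel $\alpha$, started at
$u$, visits $s$. This chain crosses every level below $u$ exactly once, so that
$J_n(U_u)=\mathbf 1\{n<u\}$.

\begin{lemma}
\label{lem:stab}
Let $0\le u\le\infty$. Let $a\ge0$ be a sequence with $a(0)=1$ and $a(t)=0$ for $t>u$. Assume that
$|J_n(a)-1|\le C_12^{-n}$ for $0\le n<u$.
\begin{itemize}
\item[(a)] If $u<\infty$, then $\|a-U_u\|_n\le3C_12^{-n}$ for all $n\ge0$.
\item[(b)] If $u=\infty$, then there is a flow $\pi$ with $\|a-\pi\|_n\le3C_12^{-n}$ for all
$n\ge0$. It is the only flow with $\|a-\pi\|_n\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\delta_n=J_n(a)-\mathbf 1\{n<u\}$, so that $\delta_{-1}=0$, and define
$$
g=\sum_{t\ge0}(\delta_{t-1}-\delta_t)U_t.
$$
Then $J_n(g)=\delta_n$ and $\|g\|_n\le3C_12^{-n}$. The sequence $f=a-g$ has fluxes
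$\mathbf 1\{n<u\}$. If $u<\infty$, it is finitely supported and hence equals $U_u$.

If $u=\infty$, then by \eqref{seminorm}
$$
1=J_n(f)\le\|f\|_n\le\lim_{N\to\infty}\big(J_N(a)+\|g\|_N\big)=1.
$$
So $J_n(f)=J_n(|f|)$, which gives $f(n+1)\ge0$. Thus $f$ is a flow. Uniqueness follows from
\eqref{seminorm} applied to the difference of two flows.
\end{proof}

\subsection{The jumps}
For an admissible $\mu$ and $h\in\cH(\mu)$, the \emph{Doob transform} is the law on infinite paths
in $E$ under which the initial segment $x_0=o,x_1,\ldots,x_k$ has probability
$h(x_k)\prod_i\mu(x_i-x_{i-1})$. Let $c(y)>0$ be the product of the numbers $\mu_0(z)/2$ over the
steps $z$ of the basic path from $o$ to $y$.

We shall construct finitely supported symmetric measures $\nu_t$, $t\ge1$, and admissible laws
$$
\mu_u=\frac{\mu_0+\sum_{1\le t\le u}\nu_t}{1+\sum_{1\le t\le u}\nu_t(\Z^d)},\quad 0\le u\le\infty.
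$$
The law in Theorem~\ref{thm:main} will be $\mu_\infty$. For finite $t$, let $V_t$ be the only
element of $\cH(\mu_t)$, let $\Q_t$ be its Doob transform, and let $L_t$ be the radius of the
support of $\mu_t$. Stage $t$ also produces a radius $r_t$, a number $\kappa_t>0$ and a point
$y_t\in E$. We start with $y_0=o$. Suppose that the stages before $t$ are complete, and put
$c_t=\min_{s<t}c(y_s)$.

\medskip
\emph{The size of the jumps.} For an integer $R_t$ and a probability vector $m=(m_s)_{s<t}$ define
\begin{gather*}
z_t=z(R_t),\qquad w_{t,s}=z_t-y_s,\qquad \rho_t=\tfrac12R_t\dist(-\sigma,K)\le\tfrac12R_t,\\
\nu_t=R_t^{-\beta}\sum_{s<t}m_s\big(\delta_{w_{t,s}}+\delta_{-w_{t,s}}\big).
\end{gather*}
By \eqref{exponents}, we can fix $R_t$ so large that, for all $m$,
\begin{gather}
\label{R1}
\rho_t>t+C_0+L_{t-1}+\max_{s<t}|y_s|,\\
\label{R2}
\sum_z|z|^q\nu_t(z)\le2^{-t}\min\{\eta,\kappa_1,\ldots,\kappa_{t-1}\},\\
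\label{R3}
c_t^{-1}(|o|+L_{t-1})^b\big(R_t^{\beta+\gamma-b}+R_t^{2+\gamma-\theta-\beta}\big)\le2^{-t}.
\end{gather}
The points $y_s$ will be distinct. By \eqref{R1}, the vectors $\pm w_{t,s}$ are then distinct, and
their lengths lie between $R_t/2>L_{t-1}$ and $3R_t/2$. We say that the steps $\pm w_{t,s}$ have
\emph{order} $t$ and \emph{key} $s$. Steps from the support of $\mu_0$ have order $0$. For a path,
$\key(t)$ denotes the key of its first step of order $t$.

Every Doob transform makes such a step almost surely, as long as the step law contains $\nu_t$.
Indeed, choose $s$ with $m_s>0$. From any $x\in E$ one can follow the basic path to $x+y_s$ and then
jump to $x+z_t$. By \eqref{harnack}, the probability of doing so is bounded below uniformly in $x$.
The same argument, applied to repeated steps $v$, shows that the paths are almost surely unbounded.

\medskip
\emph{The weights.} We choose $m$ in such a way that
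\begin{equation}
\label{tuning}
\Q_t(\key(t)=s)=\alpha(t,s),\quad s<t.
\end{equation}
To see that this is possible, note first that $V_t(x)$ is continuous in $m$. Indeed, by
\eqref{harnack} these functions form a precompact family, and by (U) every limit point is the
function which belongs to the limiting $m$. The left hand side of \eqref{tuning} is a sum of
probabilities of cylinder sets, so it is lower semicontinuous in $m$. These finitely many quantities
add up to one, and therefore each of them is continuous. The one with index $s$ vanishes when
$m_s=0$. We thus have a continuous map of a simplex into itself which maps every face into itself.
Such a map is onto, by a standard consequence of Brouwer's theorem.

\medskip
\emph{The radius.} Choose $k_t\ge t$ such that, with $\Q_t$-probability at least $1-2^{-t}$, one of
the first $k_t$ steps has order $t$. Then choose $r_t>\rho_t+|o|+k_tL_t$ and $\kappa_t\in(0,1/2)$
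with the following two properties.
\begin{itemize}
\item[(P1)] Let $1-\kappa_t\le\zeta\le1$. Let $f:E\to[0,\infty)$ satisfy $f(o)=1$ and
$f(x)=\zeta\sum_z\mu_t(z)f(x+z)$ for all $x\in E$ with $|x|\le r_t$. Then
$$
\sum\big|\zeta^{k_t}f(x_{k_t})-V_t(x_{k_t})\big|\prod_{i=1}^{k_t}\mu_t(x_i-x_{i-1})\le2^{-t},
$$
where the sum runs over all paths $x_0=o,x_1,\ldots,x_{k_t}$ in $E$.
\item[(P2)] If $\mu$ is admissible and within total variation distance $\kappa_t$ of $\mu_t$, then
$$
\left|\frac{G_\mu(x,y)}{G_\mu(o,y)}-V_t(x)\right|\le2^{-t}
\quad\text{for }x,y\in E,\ |x|\le t,\ r_t\le|y|\le r_t^2.
$$
\end{itemize}
Property (P1) holds for all large $r_t$ and all small $\kappa_t$. To check this, take a sequence of
such functions $f$ with $r_t\to\infty$ and $\zeta\to1$. The basic paths show that it is locally
bounded. Every limit point lies in $\cH(\mu_t)$ and so equals $V_t$. The sum in (P1) has finitely
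many non-zero terms, and hence it tends to zero.

By (U), the inequality in (P2) holds strictly for $\mu=\mu_t$ if $r_t$ is large. Fix such an $r_t$.
Then (P2) holds for small $\kappa_t$, because $G_\mu(x,y)$ is continuous in total variation on the
set of admissible laws. Indeed, each term of the series for $G_\mu$ is continuous. Moreover, the
characteristic functions satisfy $|\widehat\mu|\le(1+|\widehat\mu_0|)/2$, which implies
$\max_z\pr(S(n)=z)\le Cn^{-d/2}$. By the Markov property at time $\lfloor n/2\rfloor$ and
\eqref{survival}, the terms have the summable majorant $C(x)n^{-(d+\vartheta)/2}$.

\medskip
\emph{The key.} Finally, choose $y_t\in E$ with $\ell(y_t)>r_t+C_0$. By \eqref{R1}, it differs from
the earlier points $y_s$. This completes stage $t$.

\medskip
By \eqref{R2}, all the laws $\mu_u$ are admissible. For $1\le t\le u$ we have
\begin{equation}
\label{zeta}
\mu_u(z)=\zeta_{t,u}\,\mu_t(z)\quad\text{for all steps $z$ of order at most $t$},
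\qquad 1-\kappa_t\le\zeta_{t,u}\le1.
\end{equation}
We also record two geometric facts. For $x\in E$,
\begin{align}
\label{backward}
x-w_{t,s}\in K\quad&\Longrightarrow\quad|x|>\rho_t,\\
\label{lock}
x+w_{t,s}\in K,\ s\ge1\quad&\Longrightarrow\quad|x|>r_s.
\end{align}
Indeed, if $|x|\le\rho_t$, then by \eqref{zR} and \eqref{R1} the point $x-w_{t,s}$ is at distance
less than $2\rho_t=\dist(-R_t\sigma,K)$ from $-R_t\sigma$. If $x+w_{t,s}\in K$, then
$\ell(x)>\ell(y_s)-C_0>r_s$.

\subsection{Paths of the Doob transforms}
In this subsection $1\le u\le\infty$ and $h\in\cH(\mu_u)$ are arbitrary, and $\Q$ is the Doob
transform. The constants do not depend on $u$ or $h$. The index $t$ runs over the integers with
$1\le t\le u$.

The \emph{records} of a path are $0$ and the values taken by the running maximum of the orders of
its steps. Almost surely, there are infinitely many records if $u=\infty$, and the last record is $u$
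otherwise. We introduce three events:
\begin{itemize}
\item[$D_t$:] the path reaches $\{|x|>\rho_t\}$ using only steps of order less than $t$;
\item[$B_t$:] $t$ is a record, and there is a next record $t'$, which has $\key(t')<t$;
\item[$Z_t$:] the path reaches $\{|x|>r_t\}$ using only steps of order at most $t$.
\end{itemize}

\begin{lemma}
\label{lem:bad}
We have $\Q(D_t)+\Q(B_t)\le C2^{-t}$.
\end{lemma}

\begin{proof}
Consider the events that the path begins with the basic path from $o$ to $y_s$ and then makes the
step $w_{t,s}$, which leads to $z_t$. They are disjoint for different pairs $(t,s)$, since their
first steps of positive order differ. Therefore
\begin{equation}
\label{budget}
\sum_{t}\sum_{s<t}c(y_s)\mu_u(w_{t,s})h(z_t)\le1.
\end{equation}
In particular, $h(z_t)\le2R_t^\beta/c_t$.

On $D_t$, the first point $x$ of the path with $|x|>\rho_t$ satisfies $|x|\le R_t$. By \eqref{mono}
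and Lemma~\ref{lem:gain},
$$
h(x)\le h(z_t+x)\le CR_t^{\gamma+\beta}/c_t.
$$
On steps of order less than $t$ we have $\mu_u\le\mu_{t-1}$. Applying Lemma~\ref{lem:lyap} to
$\mu_{t-1}$ and using \eqref{R3}, we obtain
$$
\Q(D_t)\le C\Big(\frac{|o|+L_{t-1}}{\rho_t}\Big)^b\frac{R_t^{\gamma+\beta}}{c_t}\le C2^{-t}.
$$

It remains to estimate the probability of $B_t'=B_t\setminus\bigcup_{t'\ge t}D_{t'}$. By
\eqref{backward}, a path in $B_t'$ begins with the following four pieces:
\begin{itemize}
\item steps of order less than $t$, leading to a point $y$ with $|y|\le\rho_t$;
\item one of the steps $w_{t,s}$;
\item steps of order at most $t$, leading to a point $x$;
\item a step $w_{t',s'}$, where $s'<t<t'$ and $|x|\le\rho_{t'}$.
\end{itemize}
At the endpoint we have, again by \eqref{mono} and Lemma~\ref{lem:gain},
$$
h(x+w_{t',s'})\le h(x+z_{t'})\le C(1+|x|)^\gamma h(z_{t'}).
$$
Summing over the four pieces and using \eqref{budget}, we get
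$$
\Q(B_t')\le C\,\Gamma_t\sum_{t'>t}\sum_{s'<t}\mu_u(w_{t',s'})h(z_{t'})\le\frac{C\,\Gamma_t}{c_t},
$$
where
$$
\Gamma_t=\sum_{|y|\le\rho_t}G_{\mu_{t-1}}(o,y)\sum_{s<t}\mu_t(w_{t,s})F_{\mu_t}(y+w_{t,s}).
$$
Here $|y+w_{t,s}|\le2R_t$ and $\ell(y+w_{t,s})\le|y|+C_0$. Lemma~\ref{lem:occ} with $L=2R_t$ and
the inequality $\theta<\gamma$ give
$$
\Gamma_t\le CR_t^{2+\gamma-\theta-\beta}F_{\mu_{t-1}}(o).
$$
By Lemma~\ref{lem:lyap} and \eqref{R3}, $\Gamma_t/c_t\le C2^{-t}$.
\end{proof}

We attach to $h$ the sequence
$$
a_h(0)=1,\qquad a_h(t)=\Q(Z_t)\ \ (1\le t\le u),\qquad a_h(t)=0\ \ (t>u).
$$
For a sequence $f$ and an event $A$ put
$$
\Psi_n(f,A)=\sum_{t>n}f(t)\,\Q_t(A,\key(t)\le n).
$$
By \eqref{tuning}, $|\Psi_n(f,A)|\le\|f\|_n$, and $\Psi_n(f,A)=J_n(f)$ if $A$ is the sure event. The
next lemma says that $a_h$ is almost a flow and that it almost determines $\Q$.

\begin{lemma}
\label{lem:key}
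If $0\le n<u$ and $A$ depends only on the first $n$ steps, then
$$
|\Q(A)-\Psi_n(a_h,A)|\le C2^{-n}.
$$
\end{lemma}

\begin{proof}
We first compare $\Q(\,\cdot\,|Z_t)$ with $\Q_t$. Put $\zeta=\zeta_{t,u}$. Let the walk have step law
$\mu_t$, let $T$ be the first $k\ge0$ with $|x+S(k)|>r_t$, and define
$$
f(x)=\e[\zeta^{T}h(x+S(T));T<\tau_x].
$$
By \eqref{zeta},
\begin{equation}
\label{a.formula}
a_h(t)=f(o)=\e[\zeta_{t,u}^{T}\,h(o+S(T));T<\tau_o].
\end{equation}
The function $f/f(o)$ satisfies the assumptions of (P1). The ball of radius $r_t$ cannot be left in
$k_t$ steps of order at most $t$. Hence, given $Z_t$, an initial segment of length $k_t$ has
probability
$$
\zeta^{k_t}\frac{f(x_{k_t})}{f(o)}\prod_i\mu_t(x_i-x_{i-1}).
$$
By (P1) and the choice of $k_t$, it follows that for $t>n$
\begin{equation}
\label{forget}
\big|\Q(A,Z_t,\key(t)\le n)-a_h(t)\Q_t(A,\key(t)\le n)\big|\le C2^{-t}.
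\end{equation}
Let $I_n$ be the number of indices $t>n$ such that $Z_t$ occurs and $\key(t)\le n$. Summing
\eqref{forget} over $t$, we see that it suffices to prove
\begin{equation}
\label{count}
\int|I_n-1|\,d\Q\le C2^{-n}.
\end{equation}

Let $\mathcal N$ be the largest $t$ for which $D_t\cup B_t$ occurs, with $\mathcal N=0$ if there is
none. By Lemma~\ref{lem:bad}, $\Q(\mathcal N>n)\le C2^{-n}$. We claim that on $\{\mathcal N\le n\}$
the following holds almost surely for every $t>n$.
\begin{itemize}
\item[(i)] If $t$ is a record and $s$ is the previous record, then either $\key(t)=s$, or both $s$
and $\key(t)$ are at most $n$.
\item[(ii)] The event $Z_t$ occurs if and only if $t$ is a record.
\end{itemize}
For (i), write $s'=\key(t)$. If $s'<s$ and $s>n$, then $B_s$ occurs, which is excluded. Suppose that
$s'>s$ and $s'>n$. Since $D_t$ fails, \eqref{backward} shows that the first step of order $t$ is
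$+w_{t,s'}$. By \eqref{lock}, it is made from a point with $|x|>r_{s'}>\rho_{s'}$. This point was
reached by steps of order at most $s$. So $D_{s'}$ occurs, which is also excluded.

For (ii), note that $t$ is a record on $Z_t\setminus D_t$. Conversely, let $t<u$ be a record. By
(i), the next record has key $t$. As above, the corresponding step is made from a point with
$|x|>r_t$, and so $Z_t$ occurs. For finite $u$ the event $Z_u$ is almost sure. This proves the claim.

By (i) and (ii), on $\{\mathcal N\le n\}$ the first record larger than $n$ is counted in $I_n$, and
no other index is. Thus $I_n=1$ there. On $\{\mathcal N=k\}$ with $k>n$ we have $I_k\le1$, and
therefore $0\le I_n\le k-n+1$. Altogether $|I_n-1|\le(\mathcal N-n)^+$, and \eqref{count} follows.
\end{proof}

\section{Identification of the harmonic functions}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\mu=\mu_\infty$. Lemma~\ref{lem:key}, applied to the sure event, shows that the sequences $a_h$
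satisfy the assumptions of Lemma~\ref{lem:stab} with a common constant. For $h\in\cH(\mu)$ let
$\mathcal Th\in\cF(\alpha)$ be the flow given by that lemma. For finite $u$ write $a_u=a_{V_u}$,
with $a_0=U_0$. Then, for all $n\ge0$,
\begin{equation}
\label{close}
\|a_h-\mathcal Th\|_n\le C2^{-n},\qquad \|a_u-U_u\|_n\le C2^{-n}.
\end{equation}
If $A$ depends only on the first $n$ steps, Lemma~\ref{lem:key} now gives
\begin{align}
\label{rep.h}
|\Q^h(A)-\Psi_n(\mathcal Th,A)|&\le C2^{-n},\\
\label{rep.u}
|\Q_u(A)-\Psi_n(U_u,A)|&\le C2^{-n},\quad u>n,
\end{align}
where $\Q^h$ is the Doob transform of $h$.

The map $h\mapsto a_h$ is affine by \eqref{a.formula}. By the uniqueness in
Lemma~\ref{lem:stab}, so is $\mathcal T$. We show that $\mathcal T$ is a homeomorphism onto
$\cF(\alpha)$. In view of Lemma~\ref{lem:flows}, this will prove part (a).

We shall use the following form of Scheff\'e's lemma. If non-negative sequences $f_j$ converge
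pointwise to $f$, and $\|f\|_n<\infty$, then
\begin{equation}
\label{scheffe}
\limsup_{j\to\infty}\|f_j-f\|_n\le\limsup_{j\to\infty}J_n(f_j)-J_n(f).
\end{equation}
It follows from $|f_j-f|=f_j-f+2(f-f_j)^+$ by dominated convergence.

\medskip
\emph{Continuity.} Let $h_j\to h$ in $\cH(\mu)$. Formula \eqref{a.formula} involves finitely many
values of $h$, so $a_{h_j}\to a_h$ pointwise. By \eqref{scheffe} and \eqref{close},
$$
\limsup_{j\to\infty}\|\mathcal Th_j-\mathcal Th\|_n\le C2^{-n}\quad\text{for every }n.
$$
By \eqref{seminorm}, $\mathcal Th_j\to\mathcal Th$ pointwise.

\medskip
\emph{Injectivity and continuity of the inverse.} Let $\mathcal Th_j\to\mathcal Th$ pointwise. All
fluxes of these sequences equal one, so by \eqref{scheffe} the convergence holds in every seminorm.
By \eqref{rep.h}, $\Q^{h_j}(A)\to\Q^h(A)$ for every cylinder set $A$. Taking for $A$ the event that
the path begins with the basic path from $o$ to $x$, we get $h_j(x)\to h(x)$. Applied to a constant
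sequence $h_j$, this also shows that $\mathcal T$ is injective.

\medskip
\emph{Surjectivity.} Let $\pi\in\cF(\alpha)$, and put
$$
\omega_N(u)=\sum_{t>N}\pi(t)\alpha(t,u),\quad 0\le u\le N.
$$
This is a probability vector, and $\omega_N(u)\to0$ as $N\to\infty$ for each fixed $u$. Moreover,
\begin{equation}
\label{mixture}
\sum_u\omega_N(u)U_u=\pi\mathbf 1_{[0,N]},
\end{equation}
because both sides are finitely supported and have the fluxes $\sum_{u>n}\omega_N(u)$. By
\eqref{harnack}, the functions $\sum_u\omega_N(u)V_u$ converge pointwise along a subsequence to a
function $h$ with $h(o)=1$.

To show that $h$ is harmonic, we must exclude a loss of mass through long jumps. Fix $x\in E$. Let
$n$ exceed the length of the basic path from $o$ to $x$, and let $k\ge n$. Let $A_k$ be the event
that the path begins with this basic path and then makes a step of order larger than $k$. We have
$\Q_t(A_k)=0$ for $t\le k$. Therefore \eqref{rep.u} and \eqref{mixture} yield
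\begin{align*}
c(x)\sum_u\omega_N(u)\sum_{z\text{ of order}>k}\mu_u(z)V_u(x+z)
&\le\sum_u\omega_N(u)\Q_u(A_k)\\
&\le C2^{-n}+\sum_{t>k}\pi(t)\alpha(t,[0,n]).
\end{align*}
The right hand side does not depend on $N$. It becomes arbitrarily small if we choose first $n$ and
then $k$ large. There are finitely many steps of order at most $k$, and $\mu_u\to\mu$. We can
therefore average the equations $V_u(x)=\sum_z\mu_u(z)V_u(x+z)$ with the weights $\omega_N(u)$ and
pass to the limit. This gives $h\in\cH(\mu)$.

Since $\zeta_{t,u}\to\zeta_{t,\infty}$ as $u\to\infty$, formula \eqref{a.formula} shows that
$\sum_u\omega_N(u)a_u\to a_h$ pointwise along the same subsequence. By Fatou's lemma,
\eqref{mixture} and \eqref{close},
$$
\|a_h-\pi\|_n\le\liminf_{N}\sum_u\omega_N(u)\|a_u-U_u\|_n\le C2^{-n}.
$$
Hence $\mathcal Th=\pi$, and part (a) is proved.

\medskip
\emph{The Green function.} Let $h\in\cH(\mu)$ be minimal. Then $\pi=\mathcal Th$ is an extreme point
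of $\cF(\alpha)$, and $2^s\pi(s)$ is a minimal harmonic function of the chain \eqref{Pi.alpha}. The
Martin kernel of this chain with pole at $u$ is $2^sU_u(s)$. Consequently, $U_u\to\pi$ pointwise
along some sequence $u\to\infty$. By \eqref{scheffe}, the convergence holds in every seminorm.

Along this sequence, \eqref{rep.h} and \eqref{rep.u} give $\Q_u(A)\to\Q^h(A)$ for all cylinder sets
$A$. As $\mu_u\to\mu$, it follows that $V_u\to h$ pointwise. By \eqref{zeta}, property (P2) applies
to $\mu$ at every stage. Thus part (b) holds with the radii $r_u$. \qed

\subsection{Proof of Corollary~\ref{cor:all}}
If $K$ is not a half-space, then $K\subset\{\ell_1>0,\ell_2>0\}$ for two linearly independent forms
$\ell_1,\ell_2$. Choose $z\in\Z^d$ with $\ell_1(z)>0>\ell_2(z)$. Let $\mu_*$ be the mixture of the
uniform law on $\{z,-z\}$, with weight $1-\delta$, and the law of the simple random walk, with
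weight $\delta$.

The correlation $\varrho$ of $\ell_1(X)$ and $\ell_2(X)$ tends to $-1$ as $\delta\to0$. After
normalisation of the covariance matrix, $\{\ell_1>0,\ell_2>0\}$ is a wedge of opening
$\arccos(-\varrho)$. By domain monotonicity of the first eigenvalue,
$$
p(K,\mu_*)\ge\frac{\pi}{\arccos(-\varrho)}>\max\{3,q+1\}
$$
for small $\delta$. Theorem~\ref{thm:main} now realises every $\cH(\Pi)$ by a symmetric walk with
$\e|X|^q<\infty$.

By a theorem of Lazar and Lindenstrauss~\cite{LL71}, every metrizable Choquet simplex is the inverse
limit of a sequence $\Delta_0\leftarrow\Delta_1\leftarrow\cdots$ of finite-dimensional simplices and
affine maps. We may take $\Delta_0$ to be a point. Number the vertices of
$\Delta_0,\Delta_1,\ldots$ consecutively. For a vertex $t$ of $\Delta_n$, $n\ge1$, let
$\alpha(t,\cdot)$ be the barycentric coordinates of its image in $\Delta_{n-1}$. A flow is then the
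list of barycentric coordinates of a point of the inverse limit. By Lemma~\ref{lem:flows}, the
simplex is of the form $\cH(\Pi)$.

Finally, every Polish space is homeomorphic to the set of extreme points of a metrizable Choquet
simplex, see Haydon~\cite{Ha75}. \qed

\end{document}
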